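\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tR}{\widetilde{R}}

\begin{document}

\title{Log-concavity of equivariant $K$-Chevalley coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the torus-equivariant $K$-theory of the flag manifold of $GL_n$, the product of a Schubert class with an ample line bundle, or with its inverse, has coefficients that enumerate Lakshmibai-Seshadri paths with constraints on their initial and final directions. We realize these generating functions as multidegrees of irreducible varieties. We deduce that their normalizations are Lorentzian, jointly in the shape and the endpoint of the path. In particular the path counts are log-concave along every root, in each of the two arguments. The same holds for the weight multiplicities of ample line bundles on Richardson varieties, and for Demazure modules of any dominant weight. Log-concavity fails for every symmetrizable Kac-Moody algebra that is not simply laced.
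\end{abstract}

\maketitle

\section{Introduction}

\subsection{Chevalley coefficients and log-concavity}
A $K$-theoretic Chevalley formula expands the product of a line bundle $L^\la$ and a Schubert class in the Schubert basis. For dominant $\la$, Pittie and Ram \cite{PR} wrote each coefficient as a sum over Lakshmibai-Seshadri (LS) paths. Griffeth and Ram \cite{GR} treated antidominant weights, and Lenart and Postnikov \cite{LP} treated all weights by means of alcoves. Lenart and Shimozono \cite{LSh} completed the proofs of the path formulas and extended them to Kac-Moody flag manifolds. These rules show that certain integers are nonnegative. They do not say how the integers compare with one another.

Okounkov \cite{Ok} proposed that multiplicities in representation theory should be log-concave. His general conjecture is false \cite{CDW}, but Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{HMMS} proved that the weight multiplicities of an irreducible $GL_n$-module are log-concave along roots. They showed that normalized Schur polynomials are Lorentzian in the sense of Br\"and\'en and Huh \cite{BH}, and conjectured the same for Demazure characters. For Richardson varieties, log-concavity has been established at the level of cohomology, by An, Tung and Zhang \cite{ATZ} for degree polynomials and by Cid-Ruiz, Li and Matherne \cite{CLM} for equivariant classes. Degree polynomials see only the leading asymptotics of the path counts.

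We prove log-concavity for the counts themselves. Fix $v\le w$ in $S_n$. For regular dominant $\la$, let $m(\la,\mu)$ be the coefficient of $e^\mu[\OO^w]$ in $[L^\la][\OO^v]$. Then for all roots $\gamma$,
\[
m(\la,\mu)^2\ge m(\la,\mu+\gamma)\,m(\la,\mu-\gamma),\qquad
m(\la,\mu)^2\ge m(\la+\gamma,\mu)\,m(\la-\gamma,\mu),
\]
where the second inequality assumes that $\la\pm\gamma$ are regular dominant. Both follow from Theorem \ref{T:main}, which says that a single polynomial recording $\la$ and $\mu$ together is Lorentzian. The theorem also covers antidominant line bundles and spaces of sections on Richardson varieties.

\subsection{Approach to the proof}
Lorentzian polynomials arise from intersection numbers, whereas Chevalley coefficients are Euler characteristics. In type $A$ one can pass between the two, because equivariant $K$-theory and equivariant cohomology have the same presentation. Identifications of this kind underlie Lenart's expansion of Grothendieck polynomials in Schubert polynomials \cite{Le} and the exceptional isomorphism of Berget, Eur, Spink and Tseng \cite{BEST}.

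Under the identification, a Schubert structure sheaf twisted by $L^\rho$ becomes the equivariant Segre class of an explicit subbundle of a trivial bundle on a Bott-Samelson resolution. So does its boundary ideal sheaf. A Chevalley coefficient is then the multidegree of the cone swept out by one vector bundle on a resolved Richardson variety. We let $\la$ vary by imposing rank one conditions on this cone, and a codimension count shows that it stays irreducible. The last step, from an irreducible cone to a Lorentzian polynomial, is the method of \cite{HMMS}.

\subsection{Further consequences and examples}
The exponents occurring in one Chevalley coefficient are all the lattice points of a generalized permutohedron. The multigraded Hilbert function of a Richardson variety is log-concave along roots inside the ample cone.

For Demazure characters we need no regularity, and we obtain log-concavity in the highest weight as well as in the weight. We claim no priority for the case of a single Demazure character: it is the conjecture of \cite{HMMS} mentioned above, and we recall that a proof by volume polynomials on Bott-Samelson towers has been announced.

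Section \ref{S:products} treats the product of a line bundle with two Schubert classes. Section \ref{S:examples} gives a counterexample for every symmetrizable Kac-Moody algebra that is not simply laced.

\subsection{What remains open}
Our results fall short of a complete answer in three ways. First, for general $v$ and $w$ we need $\la$ to be regular, since each Schubert class uses up one copy of $\rho$ and only one copy is supplied by the passage to cohomology. Second, we do not decide what happens in the other simply laced types. Third, Section \ref{S:products} does not reach $\la=0$. Thus it gives no $K$-theoretic analogue of the recent rules of Lam \cite{Lam} and of Hodges and Yin \cite{HY} for multiplying Schubert polynomials.

\section{The flag manifold and equivariant $K$-theory}

\subsection{Chevalley coefficients}
Let $U=\C^n$ with basis $e_1,\dots,e_n$. The diagonal torus $T$ acts on $e_q$ by the character $y_q$. Put $\Delta=y_1\cdots y_n$ and $E_q=\langle e_1,\dots,e_q\rangle$. Let $X$ be the manifold of flags
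\[U=F^0\supset F^1\supset\dots\supset F^n=0 .\]
We also write $F^i$ for the tautological bundles. Set $L_i=F^{i-1}/F^i$, and $L^\la=\bigotimes_i L_i^{\la_i}$ for $\la\in\Z^n$. A weight is dominant if $\la_1\ge\dots\ge\la_n$, and regular dominant if these inequalities are strict. Let $\rho=(n-1,\dots,1,0)$, and let $\ep_i$ be the unit vectors.

The $T$-fixed flags are the $F_w$, $w\in S_n$, with $F_w^i=\langle e_{w(j)}\mid j>i\rangle$. Let $B^+$ and $B^-$ be the upper and lower triangular groups. The Schubert variety $X^v=\overline{B^+F_v}$ has codimension $\ell(v)$, and $X_w=\overline{B^-F_w}$ has dimension $\ell(w)$. On the cell $B^+F_v$ we have
\begin{equation}\label{E:cell}
\dim(F^i\cap E_q)=\#\{j>i\mid v(j)\le q\}.
\end{equation}

Let $\OO^v,\OO_w\in K^T(X)$ be the classes of the structure sheaves, and let $\chi$ be the equivariant Euler characteristic. The Richardson variety $X^v\cap X_w$ is nonempty exactly when $v\le w$. It is then irreducible, its structure sheaf has class $\OO^v\OO_w$, and $\chi(\OO^v\OO_w)=1$. For dominant $\la$, the bundle $L^\la$ has no higher cohomology on it \cite{Br,BL}. Define dual bases by $\chi(\OO^v\xi_w)=\chi(\xi^v\OO_w)=\delta_{vw}$. Then
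\begin{equation}\label{E:mobius}
\OO^v=\sum_{z\ge v}\xi^z,\qquad \OO_w=\sum_{z\le w}\xi_z .
\end{equation}

The Chevalley coefficients are defined by $[L^\la]\,\OO^v=\sum_w a^w_{v\la}\OO^w$. We study the three characters
\begin{equation}\label{E:three}
A_\la=\chi(L^\la\OO^v\xi_w),\qquad B_\la=\chi(L^\la\xi^v\OO_w),\qquad R_\la=\chi(L^\la\OO^v\OO_w),
\end{equation}
with $v\le w$ fixed. For dominant $\la$, the last one is the character of $H^0(X^v\cap X_w,L^\la)$.

Let $\la$ be regular dominant. Write $\iota(p)$ and $\phi(p)$ for the initial and final directions of an LS path $p$ of shape $\la$. By \cite[Corollary 3.4]{LSh} and \eqref{E:mobius},
\[
A_\la=\sum_{\substack{\iota(p)=w\\ \phi(p)\ge v}}y^{p(1)},\qquad
B_\la=\sum_{\substack{\iota(p)\le w\\ \phi(p)=v}}y^{p(1)},\qquad
R_\la=\sum_{\substack{\iota(p)\le w\\ \phi(p)\ge v}}y^{p(1)},
\]
and
\[a^w_{v\la}=A_\la(y),\qquad a^w_{v,-\la}=(-1)^{\ell(w)-\ell(v)}B_\la(y^{-1}).\]
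For every dominant $\la$ we also have the Demazure character $D_\la=\chi(L^\la\OO_w)$.

\subsection{Localization}
Use $y_q$ also for the equivariant Chern class of the character $y_q$, so that $H_T^*(\mathrm{pt})=\Z[y]$. Restriction to fixed points embeds both $K^T(X)$ and $H_T^*(X)[\Delta^{-1}]$ in the ring of functions $S_n\to\Z[y^{\pm1}]$. An equality between a $K$-class and a cohomology class will mean equality of these functions. For instance $[L_i]$ and $c_1^T(L_i)$ both give the function $x_i\colon w\mapsto y_{w(i)}$.

The tangent space at $F_w$ is $\bigoplus_{i<j}\mathrm{Hom}(L_j,L_i)$. The localization formulas for $\chi$ and for $\int_X$ therefore have the denominators $\prod_{i<j}(1-x_j/x_i)$ and $\prod_{i<j}(x_i-x_j)$. Comparing them gives
\begin{equation}\label{E:HRR}
\chi(f)=\int_X x^\rho f,\qquad x^\rho\,\OO^{w_0}=[F_{w_0}],
\end{equation}
where $[F_{w_0}]$ is the cohomology class of a point.

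Let $X\to X_{(i)}$ be the $\PP^1$-bundle that forgets $F^i$. Pushing forward and pulling back gives the operator
\[(\partial_if)(w)=\frac{f(w)-f(ws_i)}{x_i(w)-x_{i+1}(w)}\]
in cohomology, and the operator $\pi_if=\partial_i(x_if)$ in $K$-theory. The latter is self-adjoint for $\chi$, and $\pi_i\OO_w=\OO_{\max(w,ws_i)}$. If $v'=vs_i>v$, then $\pi_i\OO^{v'}=\OO^v$, and self-adjointness gives $\pi_i\xi^{v'}=\xi^{v'}+\xi^v$. Since $x^\rho/x_i$ is symmetric in $x_i$ and $x_{i+1}$, and $x_i\partial_if-f=\partial_i(x_{i+1}f)$, these relations become
\begin{equation}\label{E:rec}
x^\rho\OO^v=x_i\,\partial_i(x^\rho\OO^{v'}),\qquad
x^\rho\xi^v=\partial_i(x_{i+1}\,x^\rho\xi^{v'}).
\end{equation}

We write $e(\cdot)$ for equivariant Euler classes. If $\K$ is a subbundle of the trivial bundle $U^{\oplus r}$, then $e(\K)$ divides $\Delta^r$, so it is invertible once $\Delta$ is.

\subsection{Lorentzian polynomials and multidegrees}
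A homogeneous polynomial with nonnegative coefficients is \emph{Lorentzian} if two conditions hold. Its support is the set of lattice points of an integral generalized permutohedron, and each of its quadratic partial derivatives has at most one positive eigenvalue. The zero polynomial is allowed. We use three facts from \cite{BH}.
\begin{enumerate}
\item Partial derivatives of Lorentzian polynomials are Lorentzian.
\item If $H_1,\dots,H_s$ are nef divisors on an irreducible complex projective variety of dimension $d$, then $(\sum_j z_jH_j)^d$ is Lorentzian \cite[Theorem 4.6]{BH}.
\item If $\sum_a c_az^a/a!$ is Lorentzian, then $c_a^2\ge c_{a+\ep_i-\ep_j}\,c_{a-\ep_i+\ep_j}$ for all $a,i,j$ \cite[Proposition 4.4]{BH}.
\end{enumerate}

Let $Z\subset\C^{m_1}\oplus\dots\oplus\C^{m_s}$ be an irreducible closed subvariety that is stable under scaling each summand. Its \emph{multidegree} is its equivariant class in $\Z[z_1,\dots,z_s]$. Call a Laurent polynomial \emph{conical} if it is the product of such a multidegree, a Laurent monomial and a nonnegative integer. Identifying some of the variables preserves this property, since it amounts to merging summands.

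The next lemma is the argument used in \cite{HMMS}.

\begin{lem}\label{L:conical}
If $\sum_a c_az^a$ is conical and $b\in\Z^s$, then $\sum_{a\le b}c_a\,z^{b-a}/(b-a)!$ is Lorentzian.
\end{lem}

\begin{proof}
We may assume that the polynomial is the multidegree of $Z$. The closure of $Z$ in $\prod_j\PP^{m_j}$ is the subvariety defined by the cone $Z\times\C^s$. Hence its class is $\sum_a c_aH^a$, where the $H_j$ are the hyperplane classes. Fact (2) gives the assertion for $b=(m_1,\dots,m_s)$. Replacing $Z$ by $Z\times\C$ raises any chosen $m_j$ by one and leaves the multidegree unchanged. Differentiation lowers $b$.
\end{proof}

\section{The Chevalley coefficients as multidegrees}

\subsection{The main result}
For $\alpha\le\beta$ in $\Z^n$, the \emph{box} $[\alpha,\beta]$ is the set of weights $\la$ with $\alpha_i\le\la_i\le\beta_i$ for all $i$. All its weights are dominant exactly when $\alpha_k\ge\beta_{k+1}$ for all $k$. They are all regular dominant exactly when these inequalities are strict.

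\begin{thm}\label{T:main}
Fix $v\le w$ in $S_n$ and a box $[\alpha,\beta]$ with $\alpha_n\ge0$. Suppose that one of the following holds.
\begin{enumerate}
\item All weights of the box are regular dominant, and $f$ is one of the families $A$, $B$, $R$.
\item All weights of the box are dominant, and $f=D$.
\end{enumerate}
Write $f_\la=\sum_\mu m(\la,\mu)\,y^\mu$. Then the polynomial
\begin{equation}\label{E:main}
\sum_{\la\in[\alpha,\beta]}\ \sum_\mu\ m(\la,\mu)\,\frac{y^\mu}{\mu!}\,\frac{t^{\beta-\la}}{(\beta-\la)!}
\end{equation}
in $y_1,\dots,y_n,t_1,\dots,t_n$ is Lorentzian. This remains true if some of the variables $y_q$ are identified in $f_\la$ before the factorials are introduced.
\end{thm}

The condition $\alpha_n\ge0$ only ensures that the exponents $\mu$ are nonnegative. It can always be arranged, since adding $(1,\dots,1)$ to $\la$ multiplies $f_\la$ by $\Delta$.

\begin{cor}\label{C:main}
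Let $f$ be one of $A$, $B$, $R$, and let $\la$ be regular dominant.
\begin{enumerate}
\item The exponents occurring in $f_\la$ are the lattice points of a generalized permutohedron.
\item Let $(\nu,\eta)$ be $(0,\ep_i-\ep_j)$, $(\ep_i-\ep_j,0)$ or $(\ep_i,\ep_j)$. If $\la\pm\nu$ are regular dominant, then
\[m(\la,\mu)^2\ge m(\la+\nu,\mu+\eta)\;m(\la-\nu,\mu-\eta)\qquad\text{for all }\mu .\]
\item Let $\nu$ be $\ep_i$ or $\ep_i-\ep_j$. If $\la\pm\nu$ are regular dominant, then $f_\la(1)^2\ge f_{\la+\nu}(1)\,f_{\la-\nu}(1)$.
\end{enumerate}
The same statements hold for $f=D$ with the word ``regular'' deleted.
\end{cor}

\begin{proof}
For (1), take a box with one element. For (2) and (3), take the smallest box containing $\la\pm\nu$. Two consecutive entries of $\nu$ never have the same nonzero sign. So each inequality required between $\alpha_k$ and $\beta_{k+1}$ is one of those satisfied by $\la+\nu$ or by $\la-\nu$. Now apply fact (3) to \eqref{E:main}, with all the $y_q$ identified in the case of (3).
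\end{proof}

The rest of this section proves Theorem \ref{T:main}.

\subsection{Vector bundles on Bott-Samelson resolutions}
We build a resolution $\sigma_v\colon\tX^v\to X^v$ by descending induction on $\ell(v)$. Let $\tX^{w_0}$ be the point $F_{w_0}$. If $v\ne w_0$, let $i$ be the \emph{largest} index with $v(i)<v(i+1)$, put $v'=vs_i$, and set
\[\tX^v=\tX^{v'}\times_{X_{(i)}}X .\]
The map $\sigma_v$ is the second projection. This is a Bott-Samelson resolution. It is smooth, projective and $B^+$-equivariant, and it is an isomorphism over the cell $B^+F_v$. Let
\[c_j(v)=\#\{k>j\mid v(k)<v(j)\}.\]

\begin{lem}\label{L:bundles}
On $\tX^v$ there are $T$-equivariant subbundles $K_j,K_j^+$ of the trivial bundle $U$, for $1\le j\le n$, with the following properties.
\begin{enumerate}
\item $K_j$ has rank $c_j(v)$ and lies in $F^j\cap E_{v(j)}$.
\item $K_j^+$ has rank $c_j(v)+1$ and lies in $F^{j-1}\cap E_{v(j)}$. Over the cell $B^+F_v$ it does not lie in $F^j$.
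\item With $\K_v=\bigoplus_jK_j$ and $\K_v^+=\bigoplus_jK_j^+$,
\[
(\sigma_v)_*\frac1{e(\K_v)}=\frac{x^\rho\,\xi^v}{y^\rho},\qquad
(\sigma_v)_*\frac1{e(\K_v^+)}=\frac{x^\rho\,\OO^v}{y^\rho\,\Delta}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The second sentence of (2) follows from the first, because $F^j\cap E_{v(j)}$ has dimension $c_j(v)$ on the cell, by \eqref{E:cell}.

For $v=w_0$ take $K_j=F^j=E_{n-j}$ and $K_j^+=F^{j-1}$. Their Euler classes multiply to $y^\rho$ and $y^\rho\Delta$, and $\xi^{w_0}=\OO^{w_0}$. So (3) follows from \eqref{E:HRR}.

Now let $i$ and $v'$ be as above. Mark with a prime the flag and the bundles pulled back from $\tX^{v'}$, so that $F'^j=F^j$ for $j\neq i$. By the choice of $i$, the value $v'(i)=v(i+1)$ exceeds every later value of $v'$. Hence $c_i(v')=n-i$, and comparing ranks gives
\[K_i'=F'^i,\qquad K_i'^+=F^{i-1}\subset E_{v(i+1)}.\]
For $j\ne i,i+1$ keep $K_j=K_j'$ and $K_j^+=K_j'^+$. Define
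\[K_i=K'_{i+1},\qquad K_{i+1}=F^{i+1},\qquad K_i^+=K_{i+1}'^+,\qquad K_{i+1}^+=F^i .\]
We have $c_i(v)=c_{i+1}(v')$ and $c_{i+1}(v)=n-i-1$, while the other $c_j$ are unchanged. So the ranks are correct. The inclusions in (1) and (2) follow from those for $v'$, together with $v'(i+1)=v(i)$ and $F^{i-1}\subset E_{v(i+1)}$.

In passing from $\K_{v'}$ to $\K_v$ we replaced the summand $F'^i$ by $F^{i+1}$. In passing from $\K_{v'}^+$ to $\K_v^+$ we replaced $F^{i-1}$ by $F^i$. Therefore
\[
\frac1{e(\K_v)}=\frac{c_1^T(L'_{i+1})}{e(\K_{v'})},\qquad
\frac1{e(\K_v^+)}=\frac{c_1^T(L_i)}{e(\K_{v'}^+)} .
\]
The first class is pulled back from $\tX^{v'}$. In the second, the denominator comes from $\tX^{v'}$ and the numerator from $X$. Write $g_v$ and $g_v^+$ for the two pushforwards in (3). Base change and the projection formula give
\[g_v=\partial_i(x_{i+1}g_{v'}),\qquad g_v^+=x_i\,\partial_ig_{v'}^+ .\]
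These are the recurrences \eqref{E:rec}, and (3) follows by induction.
\end{proof}

Translation by the permutation matrix $w_0$ carries $X^{w_0w}$ to $X_w$ and reverses the variables $y_q$. It gives a resolution $\tX_w\to X_w$ with bundles $\K_w^-$ and $\K_w^{-+}$. Their inverse Euler classes push forward to $x^\rho\xi_w$ and $x^\rho\OO_w$, up to Laurent monomials in $y$. The $j$-th summand of $\K_w^{-+}$ lies in $F^{j-1}$, and over the cell $B^-F_w$ it does not lie in $F^j$.

\subsection{An integral formula}
Let $\tR=\tX^v\times_X\tX_w$. The two maps to $X$ are equivariant for $B^+$ and $B^-$, whose Lie algebras span $\mathfrak{gl}_n$, so the maps are transverse. The fibre product $\tR$ is the standard resolution of $X^v\cap X_w$, and in particular it is smooth and irreducible \cite[Section 4.2]{Br}. It has points over both $F_v$ and $F_w$.

\begin{lem}\label{L:integral}
Let $\K$ be the bundle $\K_v^+\oplus\K_w^-$, $\K_v\oplus\K_w^{-+}$ or $\K_v^+\oplus\K_w^{-+}$ on $\tR$, according as $f$ is $A$, $B$ or $R$. Up to Laurent monomials in $y$ that do not depend on $\la$,
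\[
f_\la=\int_{\tR}\frac{x^{\la-\rho}}{e(\K)},\qquad\qquad
D_\la=\int_{\tX_w}\frac{x^\la}{e(\K_w^{-+})}.
\]
\end{lem}

\begin{proof}
By \eqref{E:HRR},
\[A_\la=\int_Xx^{\la-\rho}\,(x^\rho\OO^v)\,(x^\rho\xi_w).\]
By Lemma \ref{L:bundles}, each factor in parentheses is a monomial times the pushforward of an inverse Euler class. By transversality, the product of the two pushforwards is the pushforward from $\tR$ of the product. The cases of $B$ and $R$ are the same. Finally $D_\la=\int_Xx^\la\,(x^\rho\OO_w)$.
\end{proof}

\subsection{An irreducible cone}
In the next proposition $S$ is either $T$ or its subgroup of scalar matrices. In the second case all the $y_q$ are equal.

\begin{prop}\label{P:cone}
Let $Y$ be a smooth irreducible projective $S$-variety with an equivariant map to $X$. Let $\K$ be a direct sum of equivariant subbundles of the trivial bundle $U$ on $Y$. Assume that among the summands there are $n$ distinct ones $K_1^+,\dots,K_n^+$ such that $K_i^+\subset F^{i-1}$ and the induced map $K_i^+\to L_i$ is not identically zero. If all weights of the box $[\alpha,\beta]$ are dominant, then
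\begin{equation}\label{E:gen}
\sum_{\la\in[\alpha,\beta]}t^{\beta-\la}\int_Y\frac{x^\la}{e(\K)}
\end{equation}
is conical.
\end{prop}

\begin{proof}
\emph{Step 1: absorbing $x^\alpha$.}
Put $M=\beta-\alpha$, $d_0=M_1$, and $d_k=\alpha_k-\alpha_{k+1}$ for $1\le k<n$. Dominance of the box means that $d_{i-1}\ge M_i$ for all $i$. Let
\[\V=\K\oplus\bigoplus_{k=0}^{n-1}(F^k)^{\oplus d_k}\ \subset\ U^{\oplus r},\]
where $r$ is the number of summands. We have $x_1\cdots x_k=\Delta/e(F^k)$ and $x_1\cdots x_n=\Delta$. Hence $x^\alpha/e(\K)$ is a power of $\Delta$ times $1/e(\V)$. Up to that power, \eqref{E:gen} equals
\begin{equation}\label{E:target}
\int_Y\frac1{e(\V)}\prod_{i=1}^n\ \sum_{k=0}^{M_i}x_i^k\,t_i^{M_i-k}.
\end{equation}

\emph{Step 2: the variety.}
Let $P=\prod_i\PP(\C^{M_i+1})$, with tautological line bundles $\ell_i$ and quotient bundles $Q_i=\C^{M_i+1}/\ell_i$. For each $i$, select the summand $K_i^+$ of $\V$ and $M_i$ of the added copies of $F^{i-1}$. Different values of $i$ use different summands. Reduction modulo $F^i$ gives maps of bundles on $Y\times P$,
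\[\Phi_i\colon K_i^+\oplus(F^{i-1})^{\oplus M_i}\longrightarrow L_i\otimes\C^{M_i+1}\longrightarrow L_i\otimes Q_i ,\]
where $K_i^+$ provides the first coordinate of $\C^{M_i+1}$.

Let $t_1,\dots,t_n$ be the basic characters of a second torus $(\C^*)^n$, acting trivially on $Y\times P$ and on $\V$. Set
\[
\W=\V\oplus\bigoplus_i\ell_i\otimes t_i\ \subset\ 
\mathbb{A}=U^{\oplus r}\oplus\bigoplus_i\C^{M_i+1}\otimes t_i .
\]
The maps $\Phi_i$, extended by zero on the other summands, combine into an equivariant map
\[\Phi\colon\W\to\bigoplus_iL_i\otimes Q_i .\]
Let $N$ be the zero scheme of $\Phi$ in the total space of $\W$. Every component of $N$ has dimension at least
\[\delta=\dim(Y\times P)+\operatorname{rank}\W-\textstyle\sum_iM_i .\]

\emph{Step 3: $N$ is irreducible of dimension $\delta$.}
Let $H_i\subset\C^{M_i+1}$ be the hyperplane where the first coordinate vanishes. The copies of $F^{i-1}$ map onto $L_i\otimes H_i$, so $\Phi_i$ has corank at most one. It can fail to be surjective only if $M_i\ge1$, $\ell_i\subset H_i$, and the map $K_i^+\to L_i$ vanishes at the given point of $Y$.

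Let $Y'\subsetneq Y$ be the closed set where at least one of the maps $K_i^+\to L_i$ vanishes. At a point where $\Phi$ has corank $k\ge1$, the $Y$-coordinate lies in $Y'$, and $k$ of the lines $\ell_i$ lie in their hyperplanes. The locus of such points therefore has codimension at least $k+1$ in $Y\times P$. The part of $N$ above it has dimension at most $\delta-(k+1)+k<\delta$, so it contains no component of $N$.

Over the dense open set where $\Phi$ is surjective, $N$ is a vector bundle, of total dimension $\delta$. Thus $N$ is irreducible and generically reduced, and its class in the total space of $\W$ is $\prod_ie(L_i\otimes Q_i)$.

\emph{Step 4: pushing forward.}
The projection $N\to\mathbb{A}$ is proper and equivariant. Its image $Z$ is irreducible, closed, and stable under scaling each weight space of $\mathbb{A}$. The pushforward of $[N]$ is a nonnegative integer times the multidegree of $Z$, so it is conical. It equals
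\[
\int_{Y\times P}e(\mathbb{A}/\W)\prod_ie(L_i\otimes Q_i)
=\int_Y\frac{\Delta^r}{e(\V)}\prod_i\int_{\PP^{M_i}}e(L_i\otimes Q_i)\,e(Q_i\otimes t_i).
\]
Let $h$ be the hyperplane class of $\PP^{M_i}$. Then $c_k(Q_i)=h^k$, so the inner integral is
\[
\int_{\PP^{M_i}}\Big(\sum_kx_i^kh^{M_i-k}\Big)\Big(\sum_lt_i^lh^{M_i-l}\Big)=\sum_{k+l=M_i}x_i^kt_i^l .
\]
Hence the pushforward is $\Delta^r$ times \eqref{E:target}.
\end{proof}

\subsection{The proof of Theorem \ref{T:main}}
In case (1), the box $[\alpha-\rho,\beta-\rho]$ consists of dominant weights. Each bundle $\K$ of Lemma \ref{L:integral} contains $\K_v^+$ or $\K_w^{-+}$ as a summand. Since $\tR$ has points over $F_v$ and $F_w$, the hypothesis of Proposition \ref{P:cone} holds for $Y=\tR$. In case (2) it holds for $Y=\tX_w$, with the box $[\alpha,\beta]$. In both cases we conclude that
\begin{equation}\label{E:con}
\sum_{\la\in[\alpha,\beta]}f_\la(y)\,t^{\beta-\la}\quad\text{is conical.}
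\end{equation}
This holds whatever the sign of $\alpha_n$.

Lemma \ref{L:conical} reverses exponents, and we undo this by duality. Put $\mu^*=(-\mu_n,\dots,-\mu_1)$ and $z^*=w_0zw_0$. Identify $U^*$ with $U$ by $e_q^*\mapsto e_{n+1-q}$, and send each flag to its annihilator. This automorphism of $X$ takes $X^v$, $X_w$, $L^\la$ to $X^{v^*}$, $X_{w^*}$, $L^{\la^*}$, and takes the character $y^\mu$ to $y^{\mu^*}$. So the multiplicity attached to $(v^*,w^*,\la^*,\mu^*)$ is again $m(\la,\mu)$.

Apply \eqref{E:con} to $v^*$, $w^*$ and the box $[\beta^*,\alpha^*]$. It shows that
\[\sum_{\la,\mu}m(\la,\mu)\,y^{\mu^*}t^{\alpha^*-\la^*}\]
is conical. Now use Lemma \ref{L:conical} with $b=(0,\alpha^*-\beta^*)$. The exponents become $(-\mu^*,\la^*-\beta^*)$, which is $(\mu,\beta-\la)$ with both vectors written backwards. No term is omitted, since $\mu_q\ge\la_n\ge0$ whenever $m(\la,\mu)\ne0$. After renaming the variables we obtain \eqref{E:main}. The last assertion of the theorem follows in the same way, because identifying variables preserves conical polynomials. \qed

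\begin{rem}
The summands $K_i^+$ are needed in Proposition \ref{P:cone} only for indices with $M_i>0$. For a single regular dominant $\la$ we may therefore take $\K=\K_v\oplus\K_w^-$. So the normalized generating function of the LS paths with $\iota(p)=w$ and $\phi(p)=v$ is Lorentzian as well.
\end{rem}

\section{Products of two Schubert classes}\label{S:products}

Fix $u,v,w\in S_n$. Let $c(\la)$ be the coefficient of $\OO^w$ in the product $[L^\la]\,\OO^u\,\OO^v$ in ordinary $K$-theory.

\begin{thm}\label{T:product}
Let $\nu$ be $\ep_i$ or $\ep_i-\ep_j$. If both weights $\la\pm\nu-2\rho$ are dominant, then
\[c(\la)^2\ge c(\la+\nu)\,c(\la-\nu).\]
\end{thm}

\begin{proof}
We may assume that $v\le w$, since otherwise $c$ vanishes identically. Work equivariantly for the group $S$ of scalars, with character $y$. Then $\chi(L^\la\OO^u\OO^v\xi_w)=c(\la)\,y^{|\la|}$.

The group $S$ commutes with $GL_n$, so Lemma \ref{L:bundles} holds $S$-equivariantly for any translate $g\tX^u$. For general $g$, Kleiman's transversality theorem shows that $Y_g=g\tX^u\times_X\tR$ is smooth of the expected dimension. As in Lemma \ref{L:integral}, up to a power of $y$ that does not depend on $\la$,
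\[
c(\la)\,y^{|\la|}=\int_{Y_g}\frac{x^{\la-2\rho}}{e(g\K_u^+\oplus\K_v^+\oplus\K_w^-)} .
\]
By Kleiman's theorem again, no component of $Y_g$ lies over the proper closed subset of $\tR$ where some map $K_i^+\to L_i$ from $\K_v^+$ vanishes. So Proposition \ref{P:cone} applies to each component.

The total space of the family $(Y_g)_{g\in GL_n}$ fibres over $\tX^u\times\tR$, with cosets of a Borel subgroup as fibres, so it is irreducible. Monodromy therefore permutes the components of a general $Y_g$ transitively, and they contribute equally to the integral. Hence $\sum_\la c(\la)\,y^{|\la|}t^{\beta-\la}$ is conical on every box $[\alpha,\beta]$ on which $\la-2\rho$ is dominant.

Choose the box as in Corollary \ref{C:main}. Then apply Lemma \ref{L:conical} with $b$ large, followed by fact (3).
\end{proof}

\section{Examples}\label{S:examples}

\subsection{The projective line}
\begin{ex}
Let $n=2$, $v=e$, $w=s_1$, and $\la=(k,0)$ with $k\ge1$. Then $\tR=\PP^1$, and
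\[\K_v^+=\langle e_1\rangle\oplus F^1,\qquad \K_w^{-+}=\langle e_2\rangle\oplus F^1 .\]
For the box with the single element $\la-\rho$, Step 1 of Proposition \ref{P:cone} adds $k-1$ further copies of $F^1$. Apart from linear factors, the cone $Z$ consists of the $2\times(k+1)$ matrices of rank at most one. Its multidegree is $y_1^k+y_1^{k-1}y_2+\dots+y_2^k=R_\la$.

For $A_\la$ we replace $\K_w^{-+}$ by $\K_w^-=0$. The matrices then have $k$ columns, and the multidegree is $y_1^{k-1}+\dots+y_2^{k-1}=A_\la/y_2$.
\end{ex}

\subsection{Other Kac-Moody algebras}
\begin{ex}
Take a symmetrizable Kac-Moody algebra with simple roots $\alpha_i,\alpha_j$ such that $q=-\langle\alpha_j^\vee,\alpha_i\rangle\ge2$. Let $w=s_is_js_i$. The roots
\[\gamma_1=\alpha_i,\qquad \gamma_2=s_i\alpha_j,\qquad \gamma_3=s_is_j\alpha_i\]
are positive and satisfy $\gamma_1+\gamma_3=q\gamma_2$.

By \cite[Section 2]{LSh}, $a^w_{e\la}=T_iT_jT_i\cdot e^\la$, where $T_i=(1-e^{\alpha_i})^{-1}(s_i-1)$. Multiplying out gives
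\[
a^w_{e\la}=\frac{e^{w\la}}{(1-e^{\gamma_1})(1-e^{\gamma_2})(1-e^{\gamma_3})}+\sum_{z<w}r_z\,e^{z\la},
\]
with rational functions $r_z$ that do not depend on $\la$. Expand every term as a series in increasing height. Choose $\la$ regular dominant with $\langle\alpha_i^\vee,\la\rangle$ and $\langle\alpha_j^\vee,\la\rangle$ large. Then $z\la-w\la$ has large height for each $z<w$, so those terms do not contribute to $e^{w\la+k\gamma_2}$ for $0\le k\le q$.

The coefficient of $e^{w\la+k\gamma_2}$ is thus the number of ways to write $k\gamma_2$ as a nonnegative integer combination of $\gamma_1,\gamma_2,\gamma_3$. This number is $\lfloor k/q\rfloor+1$. For $k=q-2,\ q-1,\ q$ we get $1,1,2$, which is not log-concave. So the analogue of Corollary \ref{C:main}(2) fails along the real root $\gamma_2$.
\end{ex}

\end{document}
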